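# Minimally Oriented Ancestral Graphs and the Limits of Closed-Form Likelihood Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drton and Richardson showed how to remove as many arrowheads as possible from a bi-directed graph, and used the resulting graph to find closed forms for some Gaussian maximum likelihood estimates. We treat arbitrary maximal ancestral graphs and show that minimal orientation is optimal in two stronger senses. First, no acyclic path diagram with the same Gaussian model has fewer arrowheads. Second, the bi-directed edges that remain reflect the model itself: every likelihood factor containing one has equations that cannot be solved by radicals. Consequently, the maximum likelihood estimator is expressible by radicals iff the graph is Markov equivalent to a directed acyclic graph. The case of the bi-directed four-cycle was conjectured by Drton and Richardson. We also determine when the estimate is unique for all data and, for covariance graph models, which entries of the estimate have a closed form.

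## 1. Introduction

Maximal ancestral graphs (MAGs) encode the conditional independences that remain when variables of a directed acyclic graph (DAG) are marginalized or conditioned on (Richardson and Spirtes, 2002). Different graphs may encode the same independences, and the choice among them matters when a Gaussian model is fitted. For example, $1\leftrightarrow2\leftrightarrow3$ can be replaced by $1\to2\leftarrow3$, which turns an iterative computation into a regression. From the four-cycle $1\leftrightarrow2\leftrightarrow3\leftrightarrow4\leftrightarrow1$ no arrowhead can be removed. This leaves open whether its likelihood equations could be solved by some other device.

The main theorem of Drton and Richardson (2008, Thm. 16), a paper we cite as DR, constructs for each bi-directed graph a Markov equivalent MAG $G^{\min}$ with the fewest arrowheads. They deduce that certain maximum likelihood estimates equal empirical quantities (DR, Thms. 22–23). They also observe that the bi-directed four-chain is not solvable by radicals, and conjecture the same for the four-cycle (DR, §5.2).

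On the graphical side more is known. Zhang and Spirtes (2005) and Zhang (2008) minimize the number of bi-directed edges in any Markov equivalence class of MAGs. Ali et al. (2005) determine the arrowheads common to a class and remark that their proof suggests a member with the fewest arrowheads. Meek and Sadeghi (2026) give a related representation for a larger family of graphs. On the algebraic side, Améndola et al. (2024) prove that an undirected graph has a rational maximum likelihood estimator iff it is chordal. Degrees of the likelihood equations for some undirected graphs are computed by Dinu and Vodička (2025) and Metya (2026).

In this paper $G$ is any MAG. In Section 3 we obtain its minimally oriented graphs, which is a short step from the work just cited, and show that they are minimal among all acyclic path diagrams with the same Gaussian model (Theorem 6). Section 4 contains our main result, Theorem 17. The likelihood has one factor for each bi-directed component of $G^{\min}$, and we prove that this factor can be solved by radicals only if the component is a single vertex. The whole model can be solved by radicals iff it is a DAG model. This proves the conjecture of DR, and it extends the theorem of Améndola et al. both from rational functions to radicals and from undirected graphs to all MAGs. We further show that the estimate is unique for all data iff $G^{\min}$ has no bi-directed edge (Theorem 19). For bi-directed $G$ we determine every covariance whose estimate has a closed form (Theorem 20). The proofs reduce all cases to one quartic polynomial and use no computer algebra.

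## 2. Ancestral graphs and their Gaussian models

### 2.1. Path diagrams and ancestral graphs

A *path diagram* on a finite set $V$ has undirected, directed and bi-directed edges, no loops, no directed cycles, and no arrowhead at an endpoint of an undirected edge. Two vertices may be joined by both a directed and a bi-directed edge. With $n_u,n_d,n_b$ edges of the three kinds and $n_e$ edges in total, the number of arrowheads is
$$\operatorname{arr}=n_d+2n_b=n_e+n_b-n_u=2n_e-n_d-2n_u. \tag{1}$$

We write $x\sim y$ if $x$ and $y$ are adjacent, and $x*\!\!\to y$ if $x\to y$ or $x\leftrightarrow y$. The set $\mathrm{Bd}(x)$ consists of $x$ and its neighbors, $\mathrm{An}(x)$ of its ancestors including $x$, and $\mathrm{pa}(x)$ of its parents. The subgraph induced by $A$ is $G_A$. The vertices without arrowheads form the set $\mathrm{un}_G$. The other vertices are partitioned into *districts*, the connected components with respect to bi-directed edges.

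A path diagram is *ancestral* if $x*\!\!\to y$ implies $y\notin\mathrm{An}(x)$. On a *collider path* every interior vertex has two arrowheads; a single edge counts as a collider path. Such a path is *inducing* if every interior vertex is an ancestor of an endpoint. An ancestral graph is *maximal* iff no inducing path joins non-adjacent vertices (Richardson and Spirtes, 2002, §4). In particular, induced subgraphs of MAGs are MAGs. Markov equivalence refers to $m$-separation, as in DR.

An *unshielded collider* is a path $x*\!\!\to y\leftarrow\!\!*\,z$ with $x\not\sim z$. A path $(x,q_1,\dots,q_k,b,y)$, $k\ge1$, *discriminates* $b$ if $x\not\sim y$ and each $q_i$ is a collider on the path and a parent of $y$.

### 2.2. Gaussian models

For a path diagram $G$, let $\mathbf P(G)$ be the set of matrices
$$\Sigma=(I-B)^{-1}\begin{pmatrix}\Lambda^{-1}&0\\0&\Omega\end{pmatrix}(I-B)^{-\mathrm T}. \tag{2}$$
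Here $B_{vp}\ne0$ only if $p\to v$. The matrices $\Lambda$ and $\Omega=(\omega_{vw})$ are positive definite and indexed by $\mathrm{un}_G$ and its complement. Their off-diagonal entries are supported on the undirected and the bi-directed edges, respectively. Let $M(G)$ be the Zariski closure of $\mathbf P(G)$ among invertible complex symmetric matrices. It is irreducible of dimension at most $|V|+n_e$.

Part (i) of the next lemma is due to Spirtes and Richardson (1996); see also Ali et al. (2009). The other parts are from Richardson and Spirtes (2002, §§7–8).

**Lemma 1.** *Let $G$ and $G'$ be MAGs on $V$.*

*(i) They are Markov equivalent iff they have the same adjacencies, the same unshielded colliders, and the same collider status of $b$ on each path that discriminates $b$ in both.*

*(ii) $\mathbf P(G)$ consists of all positive definite matrices obeying the global Markov property, and no further conditional independence holds throughout $\mathbf P(G)$. Thus $G$ and $G'$ are Markov equivalent iff $\mathbf P(G)=\mathbf P(G')$.*

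*(iii) In (2), $B_{v,\mathrm{pa}(v)}=\Sigma_{v,\mathrm{pa}(v)}\Sigma_{\mathrm{pa}(v),\mathrm{pa}(v)}^{-1}$.*

By (iii) and (2), the parameters of a MAG are rational functions of $\Sigma$. Hence $\dim M(G)=|V|+n_e$. A point of $M(G)$ with non-zero principal minors is smooth and has the parameters as local coordinates.

Given an empirical covariance matrix $S$, the maximum likelihood estimate minimizes
$$f_S(\Sigma)=\log\det\Sigma+\operatorname{tr}(\Sigma^{-1}S).$$
We view $S$ as a bilinear form on linear forms in the variables, so that $\langle X_v,X_w\rangle=s_{vw}$, and write $|Y|^2=\langle Y,Y\rangle$. Let $\varepsilon=(I-B)X$, and let $R_D$ be the Gram matrix of $(\varepsilon_v)_{v\in D}$. Then
$$f_S=\big[-\log\det\Lambda+\operatorname{tr}(\Lambda S_{\mathrm{un}_G,\mathrm{un}_G})\big]+\sum_{D}\big[\log\det\Omega_D+\operatorname{tr}(\Omega_D^{-1}R_D)\big], \tag{3}$$
where $D$ runs over the districts. The term for $D$ involves only the block $\Omega_D$ and the rows of $B$ indexed by $D$. We call these the *parameters of $D$*. If $|D|=1$, the term is that of an ordinary regression.

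## 3. Minimally oriented graphs

### 3.1. Definition and construction

**Definition 2.** A *minimally oriented graph* for a MAG $G$ is a Markov equivalent MAG $G^{\min}$ with the least possible number of arrowheads.

An arrowhead, tail or edge is *invariant* if it occurs in every MAG that is Markov equivalent to $G$. We use the following results of Zhang (2008, Lemma A.1 and Theorem 2), which build on Ali et al. (2005).

**Proposition 3.** *(i) Suppose that $y*\!\!\to x$ has an invariant arrowhead at $x$, and that the mark at $x$ on an edge between $x$ and $z$ is not invariant. Then $y$ and $z$ are joined by an edge with an invariant arrowhead at $z$.*

*(ii) The edges with two non-invariant marks form a chordal graph. Each acyclic orientation of this graph without unshielded colliders occurs in a Markov equivalent MAG all of whose bi-directed edges are invariant.*

**Algorithm 4.** Let $G$ be a MAG.

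(a) Replace all non-invariant arrowheads by tails, using the rules of Ali et al. (2005). Let $U$ be the set of vertices left without arrowheads.

(b) Orient the undirected edges within $V\setminus U$ acyclically and without unshielded colliders.

**Proposition 5.** *The outputs of Algorithm 4 are exactly the minimally oriented graphs for $G$. Their bi-directed edges are the invariant ones, and their undirected edges are the edges within $U$.*

*Proof.* Consider an edge that has no invariant arrowhead and has an endpoint outside $U$. It is undirected in no equivalent MAG, so it occurs with both directions and neither mark is invariant. By Proposition 3(i), both endpoints lie outside $U$. Also by Proposition 3(i), a triangle with two such edges has three. These edges therefore form a union of components of the chordal graph in Proposition 3(ii), each an induced subgraph, and step (b) can be carried out.

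Let $G^\circ$ be an output. By Proposition 3(ii), there is an equivalent MAG $G^*$ that has only invariant bi-directed edges and contains the orientation chosen in (b). It agrees with $G^\circ$ except within $U$. In both graphs all edges between $U$ and $V\setminus U$ are directed out of $U$. Thus $G^\circ$ is ancestral. It is maximal because its inducing paths are inducing in $G^*$. Unshielded colliders are invariant, so $G^*_U$ has none and is equivalent to the undirected graph $G^\circ_U$ by Lemma 1(i). The two graphs specify the same conditional distributions given $X_U$. Hence $\mathbf P(G^\circ)=\mathbf P(G^*)$.

Any equivalent MAG contains all bi-directed edges of $G^\circ$, and its undirected edges lie within $U$. By (1), $G^\circ$ is minimally oriented, and every minimally oriented graph has the same bi-directed and undirected edges as $G^\circ$. Its remaining edges are directed and respect the invariant arrowheads. They create no directed cycle and no new unshielded collider, so it is an output. ∎

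Minimality persists when the competitors need not be ancestral, maximal or simple. The hypothesis below holds in particular if $\mathbf P(H)=\mathbf P(G)$. It is the algebraic equivalence of van Ommen and Mooij (2017); Asiaee et al. (2026) study the related problem of minimizing the number of edges.

**Theorem 6.** *Let $G$ be a MAG and $H$ a path diagram with $M(H)=M(G)$. Then $\operatorname{arr}(H)\ge\operatorname{arr}(G^{\min})$ and $n_b(H)\ge n_b(G^{\min})$.*

*Proof.* Form a DAG $\mathcal D$ from $H$ by replacing each bi-directed edge by a new common parent and each undirected edge by a new common child. Let $C$ be the set of new children. By Richardson and Spirtes (2002, §4), there is a MAG $H^*$ on $V$ whose $m$-separations are the $d$-separations of $\mathcal D$ with $C$ added to the conditioning set. An edge between $x$ and $y$ in $H^*$ has a tail at $x$ iff $x$ is an ancestor of $\{y\}\cup C$ in $\mathcal D$.

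Under a Gaussian distribution that is Markov to $\mathcal D$, the covariance of $X_V$ given $X_C$ lies in $\mathbf P(H)$. All parameter values with strictly diagonally dominant $\Lambda$ and $\Omega$ arise, so these covariances are Zariski dense in $M(H)$. Some Gaussian distribution satisfies only the independences of $\mathcal D$ (Spirtes et al., 2000). Since conditional independences are polynomial identities, those holding throughout $M(H)$ are exactly those of $H^*$. By Lemma 1(ii), $H^*$ is Markov equivalent to $G$.

Endpoints of undirected edges have no parents in $H$. The rule for tails therefore shows that each directed or undirected edge of $H$ occurs unchanged in $H^*$. Moreover, $n_e(H)\ge\dim M(G)-|V|=n_e(H^*)$. By (1), $\operatorname{arr}(H)\ge\operatorname{arr}(H^*)$ and $n_b(H)\ge n_b(H^*)$. Now apply Proposition 5. ∎

**Remark 7.** Markov equivalence alone would not suffice, even for ancestral $H$. Let $G$ be bi-directed with cliques $\{1,2,3\}$, $\{2,3,4,5\}$, $\{4,5,6\}$. Choose $G^{\min}$ with $2\to3$ and $4\to5$, and delete $3\leftrightarrow5$. The path $3\leftrightarrow4\leftrightarrow2\leftrightarrow5$ is inducing, so the new ancestral graph is still Markov equivalent to $G$ (Richardson and Spirtes, 2002, §5). It has fewer arrowheads, but its Gaussian model has lower dimension.

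### 3.2. Obstructions

We now locate, in each district of $G^{\min}$ that has a bi-directed edge, a four-vertex subgraph responsible for it.

**Definition 8.** An *obstruction* is a path $a*\!\!\to v\leftrightarrow w\leftarrow\!\!*\,b$ with $a\not\sim w$ such that either

(I) $b\not\sim v$, or

(II) $v\to b$ and $a\not\sim b$.

It *belongs to* the district containing $v$ and $w$.

Evans (2023) uses these configurations to derive inequality constraints for discrete latent variable models that are not equivalent to a DAG. We need one in every district.

**Theorem 9.** *Every district of a minimally oriented graph with at least two vertices has an obstruction belonging to it.*

*Proof.* Suppose that $G$ is minimally oriented and that $D$ is a counterexample. Let $W$ consist of $D$ and all parents of its vertices. By Lemma 22 in the Appendix, there is $z\in D$ with $x*\!\!\to z$ for all $x\in W\setminus\{z\}$. In particular, $z$ has no proper descendant in $W$. Let $T=\{u:u\leftrightarrow z\}\neq\emptyset$, and form $G'$ by replacing $u\leftrightarrow z$ with $u\to z$ for all $u\in T$. We show that $G'$ is an equivalent MAG, which contradicts minimality.

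Suppose $x$ is an ancestor of $y$ in $G'$ but not in $G$. A directed path from $x$ to $y$ then uses one new edge $u\to z$, and $y$ is a descendant of $z$ in $G$. No vertex preceding $z$ on the path is a parent of $z$ in $G$. Parents of vertices in $T$ lie in $W$, so moving backwards from $u$ shows that $x\in T$.

If also $y*\!\!\to x$ in $G'$, then $y\in W$ and so $y=z$. But that arrowhead has been removed. Hence $G'$ is ancestral.

An inducing path of $G'$ between non-adjacent vertices is a collider path of $G$ that is not inducing. By the above, it has an interior vertex in $T$ and an endpoint descending from $z$. Its interior thus lies in $D$ and its endpoints in $W$. One endpoint is then $z$, which is adjacent to the other. This contradiction shows that $G'$ is maximal.

Now fix all parameters except row $z$ of $B$ and row and column $z$ of $\Omega$. Put $Z=\Omega_{D\setminus z}^{-1}\varepsilon_{D\setminus z}$; these are the pseudo-variables of iterative conditional fitting (Drton et al., 2009). Under $G$,
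$$X_z=\sum_{p\in\mathrm{pa}(z)}B_{zp}X_p+\sum_{u\in T}\omega_{zu}Z_u+\varepsilon',$$
where the coefficients are arbitrary and $\varepsilon'$ has arbitrary positive variance and is independent of the other errors. The $|W|-1$ regressors are linear forms in $X_{W\setminus z}$. Each $Z_u$ is uncorrelated with $\varepsilon_q$ for $q\ne u,z$. It is thus uncorrelated with each $X_p$, because $u,z\notin\mathrm{An}(p)$. The regressors are therefore linearly independent, and the equation is an unrestricted regression on $X_{W\setminus z}$. This is the equation for $z$ under $G'$, so $\mathbf P(G)=\mathbf P(G')$. ∎

**Lemma 10.** *Up to relabelling, the subgraph induced by an obstruction in a MAG is Markov equivalent to one of the following:*

- $H_1$: $a\to v\leftrightarrow w\leftarrow b$, *with or without the edge* $a-b$;
- $H_2$: $a\to v\leftrightarrow w\leftrightarrow b$ *together with* $a\to b$;
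- $H_3$: $a\to v\leftrightarrow w\leftrightarrow b$ *together with* $v\to b$;
- $H_4$: $a\leftrightarrow v\leftrightarrow w\leftrightarrow b\leftrightarrow a$.

*Proof.* In type (II), ancestrality forces $w\leftrightarrow b$. The mark at the leaf $a$ does not affect $m$-separation, so we get $H_3$. In type (I) there is no triangle and hence no discriminating path. By Lemma 1(i), the class is determined by which of $a,b$ are colliders. If neither, one or both are, we get $H_1$, $H_2$ or $H_4$, respectively. ∎

## 4. Maximum likelihood estimation in Gaussian models

### 4.1. Solvability by radicals

Let $G$ be a MAG, and let $S$ be symmetric with entries in a field containing $\mathbb C$. A *solution* for $S$ is a smooth point of $M(G)$, over an extension field, at which the differential of $f_S$ vanishes. It is *non-degenerate* if the Hessian there is invertible.

With $K=\Sigma^{-1}$, the equations read $\operatorname{tr}((S-\Sigma)\,dK)=0$. For fixed $\Sigma$ these are $\dim M(G)$ independent affine conditions on $S$. The pairs $(\Sigma,S)$ thus form an irreducible variety $\mathcal X(G)$ of the same dimension as the space of data; compare Huh and Sturmfels (2014). The pair $(I,I)$ is non-degenerate, its Hessian being a multiple of the Fisher information. So $\mathcal X(G)$ dominates the space of data.

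Call $S$ *generic* if its distinct entries are algebraically independent over $\mathbb C$. The solutions $\hat\Sigma$ for generic $S$ are finite in number and conjugate over $\mathbb C(S)$. Their number is the *maximum likelihood degree*. A polynomial vanishes at $(\hat\Sigma,S)$ only if it vanishes on all of $\mathcal X(G)$.

An element is *radical* over a field if it is obtained from it by field operations and extraction of roots. Equivalently, its minimal polynomial has a solvable Galois group.

**Definition 11.** A rational function $\varphi$ on $M(G)$ is *solvable* if $\varphi(\hat\Sigma)$ is radical over $\mathbb C(S)$ for generic $S$. The graph $G$ is *solvable* if all entries of $\Sigma$ are.

These notions depend only on the model and not on a parametrization. Below we repeatedly use Hensel's lemma: if critical equations depend on $t$ as power series, then a non-degenerate critical point at $t=0$ extends to a non-degenerate critical point with power series coordinates.

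**Lemma 12.** *Let $k\supseteq\mathbb C$ be a field.*

*(i) If a power series over $\bar k$ is radical over $k((t))$, then its coefficients are radical over $k$.*

*(ii) Let $\Sigma$ be a non-degenerate solution for data $S$ over $k$. If $\varphi$ is solvable and regular at $\Sigma$, then $\varphi(\Sigma)$ is radical over $k$.*

*Proof.* (i) The Puiseux series whose coefficients are radical over $k$ form a field. It contains $k((t))$, and by the binomial series it is closed under extraction of roots.

(ii) Let $Y$ be a symmetric matrix of indeterminates. Extend $\Sigma$ to a solution $\Sigma(t)$ for the generic data $S+tY$. Then $\varphi(\Sigma(t))$ is radical over $k(Y)((t))$, so by (i) its constant term $\varphi(\Sigma)$ is radical over $k(Y)$. Being an isolated solution, $\Sigma$ is algebraic over $k$. A purely transcendental extension does not change Galois groups, and the claim follows. ∎

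The block-diagonal data in the next lemma were used by Améndola et al. (2024) to compare degrees for undirected graphs.

**Lemma 13.** *Let $A\subseteq V$, and let $\Sigma_A$ be a solution for $G_A$ and generic $S_A$. Then $\Sigma_A\oplus I$ is a non-degenerate solution for $G$ and $S_A\oplus I$. Hence, if $\varphi$ is solvable for $G$ and regular at this point, then $\varphi(\,\cdot\oplus I)$ is solvable for $G_A$.*

*Proof.* The matrix $\Sigma_A\oplus I$ arises by setting to zero the parameters of all edges that meet $V\setminus A$. Changing the sign of a variable outside $A$ preserves the data and negates the parameters of the edges at that variable. So the derivatives with respect to these parameters vanish. The other derivatives vanish by the choice of $\Sigma_A$ and of the unit variances. The principal minors and the Hessian determinant are non-zero, because they are non-zero at $(I,I)\in\mathcal X(G_A)$. Lemma 12(ii) gives the last claim. ∎

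### 4.2. Obstructions and cycles are not solvable

All cases will be reduced to the polynomial
$$\Phi(x,y)=x^2y^2+x^2+y^2+2cxy-2dx-2ey .$$

**Lemma 14.** *Let $c$ be zero or transcendental over $\mathbb C$, and let $d,e$ be algebraically independent over $\mathbb C(c)$. Then $\Phi$ has critical points. Each is non-degenerate, and its coordinate $x$ is not radical over $\mathbb C(c,d,e)$.*

*Proof.* The critical equations are $x(1+y^2)+cy=d$ and $y(1+x^2)+cx=e$. Since $e\ne\pm ic$, they are equivalent to $y=(e-cx)/(1+x^2)$ and
$$(x-d)(1+x^2)^2+(e-cx)(c+ex)=0 .$$
At $c=0$, $e=i$ this monic quintic becomes $x^3(x^2+2)-d(1+x^2)^2$. That polynomial is linear in $d$ with coprime coefficients, hence irreducible over $\mathbb C(d)$. Its monodromy around $d=0$ is a 3-cycle. A transitive subgroup of $S_5$ with a 3-cycle contains $A_5$. The Galois group of a separable specialization embeds in the original one, so the original quintic is irreducible and not solvable.

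The critical equations also show that $x,y$ are algebraically independent over $\mathbb C(c)$. Thus the Hessian determinant $4[(1+x^2)(1+y^2)-(2xy+c)^2]$ is non-zero. ∎

**Proposition 15.** *None of $H_1,\dots,H_4$ is solvable. Moreover, for the graph $a\leftrightarrow v\leftrightarrow w\leftrightarrow b$, with or without $a\leftrightarrow b$, none of the following is solvable: $\sigma_{av}$, $\sigma_{vv}$, $\sigma_{vw}$, and the coefficient $\tau$ of $X_a$ in the regression of $X_v$ on $(X_a,X_b)$.*

*Proof.* In each case we exhibit a non-degenerate solution that is not radical, and apply Lemma 12.

*The graph $H_1$.* Here $\varepsilon_v=X_v-\beta X_a$ and $\varepsilon_w=X_w-\gamma X_b$. Let $S$ have unit diagonal, indeterminate entries $s_{aw}=p$, $s_{bv}=q$, $s_{vw}=r$, and zeros elsewhere. The solution $I$ at $p=q=r=0$ extends to a non-degenerate solution over $\mathbb C[[p,q,r]]$. It has $\Omega=R_{\{v,w\}}$, and $(\beta,\gamma)$ is a critical point of
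$$\det R_{\{v,w\}}=(1+\beta^2)(1+\gamma^2)-(r-p\beta-q\gamma)^2. \tag{4}$$
Put $g=\sqrt{1-p^2}$, $h=\sqrt{1-q^2}$, $\beta=hx$ and $\gamma=gy$. Then (4) equals $g^2h^2\Phi(x,y)$ plus a constant, with
$$c=-p'q',\quad d=-p'r',\quad e=-q'r',\qquad p'=p/g,\quad q'=q/h,\quad r'=r/(gh).$$
The elements $p,q,r$ are radical over $\mathbb C(c,d,e)$, so $c,d,e$ are algebraically independent. By Lemma 14, $\beta$ is not radical over $\mathbb C(p,q,r)$.

Without the edge $a-b$, the model is that of the bi-directed chain. Then $\sigma_{av}=\tau=\beta$ and $\sigma_{vv}=1+2\beta^2$. Furthermore $\sigma_{vw}=r-p\beta-q\gamma$ and $\beta(1+\gamma^2)+p\sigma_{vw}=0$. If $\sigma_{vw}$ were radical, then $\beta$ would solve a cubic with radical coefficients, which is impossible.

*The graphs $H_2$ and $H_3$.* Here $\varepsilon_v=X_v-\beta X_a$ and $\varepsilon_w=X_w$, while $\varepsilon_b=X_b-\gamma X_a$ in $H_2$ and $\varepsilon_b=X_b-\gamma X_v$ in $H_3$. Parametrize $\Omega$ by $\omega_{vv}$, $\omega_{bb}$ and the regression of $\varepsilon_w$ on $(\varepsilon_v,\varepsilon_b)$. For fixed $(\beta,\gamma)$, the remaining parameters have a non-degenerate critical point given by least squares, provided the Gram determinants below are non-zero. There $f_S$ equals a constant plus $\log F$, where
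$$F=|\varepsilon_v|^2|\varepsilon_b|^2\,\frac{\det\operatorname{Gram}(\varepsilon_v,\varepsilon_b,X_w)}{\det\operatorname{Gram}(\varepsilon_v,\varepsilon_b)} .$$
By the Schur complement formula, a non-degenerate critical point of $F$ gives one of $f_S$.

Choose data with $\det\operatorname{Gram}(X_a,X_v,X_b)=1$ and $X_w=\kappa X_a+\lambda X_v+\mu X_b+Z$, where $Z$ is orthogonal to $X_a,X_v,X_b$ and $|Z|^2=\delta$. Reducing $X_w$ modulo $\varepsilon_v$ and $\varepsilon_b$ gives
$$F=\delta\,|\varepsilon_v|^2|\varepsilon_b|^2+\frac{L^2}{1-\rho^2},\qquad \rho^2=\frac{\langle\varepsilon_v,\varepsilon_b\rangle^2}{|\varepsilon_v|^2|\varepsilon_b|^2}, \tag{5}$$
with $L=\kappa+\lambda\beta+\mu\gamma$ for $H_2$ and $L=\kappa+\lambda\beta+\mu\beta\gamma$ for $H_3$. For the rest of the proof let $c=0$ and $k=\mathbb C(d,e)$.

For $H_2$, take $X_a,X_v,X_b$ orthonormal and $(\delta,\kappa,\lambda,\mu)=(t^2,1,-dt^3,-et^3)$. With $\beta=tx$ and $\gamma=ty$,
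$$F=1+t^2+t^4\Phi(x,y)+O(t^5).$$

For $H_3$, take $|X_a|^2=2$ and $|X_v|^2=|X_b|^2=\langle X_a,X_v\rangle=1$, with $X_b$ orthogonal to $X_a$ and $X_v$. Let $\delta=t^2$, $\lambda=-t^2-2dt^3$, $\kappa=1-\lambda$ and $\mu=-\sqrt2\,et^3$. With $\beta=1+tx$ and $\gamma=\sqrt2\,ty$,
$$|\varepsilon_v|^2=1+2tx+2t^2x^2,\qquad|\varepsilon_b|^2=1+2t^2y^2,\qquad\langle\varepsilon_v,\varepsilon_b\rangle=\sqrt2\,t^2xy,$$
and $L=1-t^3x-2t^4(dx+ey)+O(t^5)$. Hence
$$F=1+t^2+2t^4\Phi(x,y)+O(t^5).$$

In both cases apply Hensel's lemma to $(F-1-t^2)/t^4$ at a critical point of $\Phi$. The resulting $\Sigma(t)$ is real and positive definite at $t=0$, so its principal minors are non-zero. It is a non-degenerate solution, and by Lemmas 12(i) and 14, $\beta$ is not radical over $k((t))$.

*The graph $H_4$.* Put $Y_\pm=(X_a\pm X_w)/2$. Write the residuals from regression on $(X_a,X_w)$ as
$$\eta_v=X_v-\alpha Y_+-\beta Y_-,\qquad \eta_b=X_b-\alpha'Y_+-\gamma Y_- .$$
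Let $\Psi$ be their covariance matrix under the model and $R$ their Gram matrix. Given $\sigma_{aw}=0$, the constraint $\sigma_{vb}=0$ says that
$$\psi_{vb}=-\tfrac14\big[\sigma_{aa}(\alpha+\beta)(\alpha'+\gamma)+\sigma_{ww}(\alpha-\beta)(\alpha'-\gamma)\big].$$
So $\beta,\gamma,\alpha,\alpha',\sigma_{aa},\sigma_{ww},\psi_{vv},\psi_{bb}$ are coordinates on the model. Choose data with
$$|X_v|^2=|X_b|^2=1,\quad|Y_+|^2=1-t^2,\quad|Y_-|^2=t^2,\quad\langle X_v,Y_-\rangle=2dt^3,\quad\langle X_b,Y_-\rangle=2et^3,$$
and with all other products among these four forms zero. Then
$$f_S=\sum_{u\in\{a,w\}}(\log\sigma_{uu}+\sigma_{uu}^{-1})+\log\det\Psi+\operatorname{tr}(\Psi^{-1}R).$$
Substitute $\beta=2tx$, $\gamma=2ty$ and
$$(\alpha,\alpha',\sigma_{aa}-1,\sigma_{ww}-1,\psi_{vv}-1,\psi_{bb}-1)=t^2(z_1,\dots,z_6).$$
Then $\psi_{vb}=-2t^2xy+O(t^4)$ and $R=I+O(t^4)$. The last two terms of $f_S$ therefore sum to $2+\frac12\operatorname{tr}[(\Psi-I)^2]+\operatorname{tr}(R-I)+O(t^6)$, and
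$$f_S=4+t^4\Big[4\Phi(x,y)+z_1^2+z_2^2+\tfrac12(z_3^2+\dots+z_6^2)\Big]+O(t^5).$$
A critical point $(x,y)$ of $\Phi$, together with $z=0$, extends to a non-degenerate solution with $\Sigma(0)=I$. Both $\sigma_{av}$ and $\tau$ equal $tx+O(t^2)$, and $\sigma_{vv}=1+2t^2x^2+O(t^3)$. None of them is radical over $k((t))$. The claim for $\sigma_{vw}$ follows from the symmetry of the cycle. ∎

For length four, the next result is known; see, for example, Améndola et al. (2026).

**Proposition 16.** *An undirected cycle of length $n\ge4$ is not solvable.*

*Proof.* Let $n=4$. Take $S$ with unit diagonal, indeterminates $s_{12}=p$, $s_{23}=q$, $s_{34}=r$, and zeros elsewhere. The non-degenerate solution extending $I$ agrees with $S$ on the diagonal and the edges, and $\det\Sigma$ is stationary in $(\sigma_{13},\sigma_{24})$. With $\sigma_{13}=ix$ and $\sigma_{24}=iy$, this determinant is $\Phi(x,y)$ plus a constant, where $(c,d,e)=(pr,-ipq,-iqr)$. Since $p,q,r$ are radical over $\mathbb C(c,d,e)$, Lemmas 12 and 14 apply.

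For $n>4$ we use induction. Let $\mathcal L_t$ be the space of quadratic forms spanned by
$$y_j^2\ \ (j\le n),\qquad y_jy_{j+1}\ \ (j<n),\qquad y_1(y_{n-1}+ty_n).$$
Then $\mathcal L_0$ is the space of concentration matrices of an $(n-1)$-cycle with a pendant vertex. This graph is not solvable, by Lemma 13. So for generic $S$, the function $-\log\det K+\operatorname{tr}(KS)$ has a non-degenerate critical point on $\mathcal L_0$ that is not radical over $k=\mathbb C(S)$. It extends to one on $\mathcal L_t$, which is not radical over $k((t))$. The substitution $x_j=y_j$ for $j<n$ and $x_n=y_{n-1}+ty_n$ is invertible over $k(t)$ and turns $\mathcal L_t$ into the space of the $n$-cycle. Lemma 12(ii) completes the proof. ∎

### 4.3. Optimality of minimally oriented graphs

We can now prove the main result.

**Theorem 17.** *Let $G^{\min}$ be a minimally oriented graph for a MAG $G$.*

*(i) Let $D$ be a district of $G^{\min}$. If $|D|=1$, then the estimates of the parameters of $D$ are rational in $S$. If $|D|\ge2$, then $\det\Omega_D$ is not solvable.*

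*(ii) The following are equivalent:*

- *(a) $G^{\min}$ has no bi-directed edge and its undirected part is chordal;*
- *(b) $G$ is Markov equivalent to a DAG;*
- *(c) the maximum likelihood degree is one;*
- *(d) the maximum likelihood degree is at most four;*
- *(e) $G$ is solvable;*
- *(f) $\det\Sigma$ is solvable.*

*Proof.* We may assume $G=G^{\min}$.

(i) The case $|D|=1$ follows from (3). Let $|D|\ge2$, and suppose that $\det\Omega_D$ is solvable. We first show that all parameters of $D$ are then solvable. Write the term for $D$ in (3) as $\log\det\Omega_D+\operatorname{tr}(K_DS)$, where
$$K_D=(I-B)_{D,V}^{\mathrm T}\,\Omega_D^{-1}\,(I-B)_{D,V}.$$
Stationarity under scaling of $\Omega_D$ gives $\operatorname{tr}(\hat K_DS)=|D|$. Differentiating the critical value with respect to an entry of $S$ therefore yields
$$\partial\log\det\hat\Omega_D=\operatorname{tr}(\hat K_D\,\partial S).$$
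Derivatives of radical elements are radical, so $\hat K_D$ is radical. Add one to its diagonal entries outside $D$. The result is the concentration matrix with the same parameters for $D$ and with all other parameters at their values for $\Sigma=I$. Its inverse has non-zero principal minors by genericity. By Lemma 1(iii), the parameters of $D$ are solvable.

By Theorem 9, an obstruction on a set $A=\{a,v,w,b\}$ belongs to $D$. By Lemma 13, the parameters of $G_A$ attached to $A\cap D$ are solvable. If $A\setminus D$ is one vertex, its factor in the likelihood of $G_A$ is a regression. If $A\setminus D=\{a,b\}$, then $a\to v$ and $b\to w$, and the remaining factor is the likelihood of a graph on two vertices. In either case the remaining parameters have rational estimates. Thus $G_A$ is solvable, contrary to Lemma 10 and Proposition 15.

(ii) Under (a), orient the undirected part acyclically and without unshielded colliders. This gives a DAG with the same model, so (b) holds. By (3), (b) implies (c). The implications from (c) to (d) to (e) to (f) are immediate. As in (i), $\partial\log\det\hat\Sigma=\operatorname{tr}(\hat\Sigma^{-1}\partial S)$, so (f) implies (e). Finally, (e) excludes bi-directed edges by (i). It excludes chordless undirected cycles by Lemma 13 and Proposition 16. ∎

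The same failure occurs for numerical data. For the bi-directed four-cycle, the following is the conjecture in DR, §5.2.

**Corollary 18.** *Suppose a MAG is not Markov equivalent to a DAG. Then there is a dense set of positive definite matrices $S$ with rational entries for which no solution of the likelihood equations is radical over $\mathbb Q$.*

*Proof.* The variety $\mathcal X(G)$ is defined over $\mathbb Q$. By Theorem 17, the minimal polynomial of $\det\hat\Sigma$ over $\mathbb Q(S)$ has a non-solvable Galois group. After clearing denominators, it gives a relation between $\det\Sigma$ and $S$ that holds on all of $\mathcal X(G)$. By Hilbert's irreducibility theorem, the rational $S$ at which it stays irreducible with the same Galois group are dense in the real topology (Lang, 1983, Ch. 9). ∎

### 4.4. Uniqueness of the estimate

For $H_1$, multimodality of the likelihood was shown by Drton and Richardson (2004). Theorem 9 leads to a criterion for all MAGs.

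**Theorem 19.** *The maximum likelihood estimate for a MAG $G$ is unique for every positive definite $S$ iff $G^{\min}$ has no bi-directed edge. In that case it is the only solution in $\mathbf P(G)$. Otherwise, for a non-empty open set of $S$, there is a solution in $\mathbf P(G)$ that is not a maximum likelihood estimate.*

*Proof.* Assume $G=G^{\min}$. An estimate exists because $\mathbf P(G)$ is closed in the positive definite cone, on which $f_S$ has compact sublevel sets. Without bi-directed edges, (3) consists of regressions and a strictly convex function of $\Lambda$. There is then only one solution in $\mathbf P(G)$.

Now let $A$ be the vertex set of an obstruction, and suppose the estimate is always unique. It is then invariant under every change of signs of variables that preserves $S$. For $S=S_A\oplus I$, the parameters of edges meeting $V\setminus A$ must vanish. So the estimate for $G_A$ is always unique as well.

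In type (I), let $S_A$ have unit diagonal, $s_{aw}=s_{bv}=0.9$, and zeros elsewhere. Negating $X_a$ and $X_w$ preserves $S_A$ and negates every edge parameter, so the estimate is $I$. But the model contains that of $a\to v\leftrightarrow w\leftarrow b$. At small $\beta=\gamma\ne0$, (4) equals $(1+\beta^2)^2-3.24\beta^2<1$, which gives a higher likelihood than $I$.

In type (II), use $H_3$ with $X_a,X_v,X_b$ orthonormal and $(\delta,\kappa,\lambda,\mu)=(1,1,0,2)$. Invariance under negating $X_v$ forces $\beta=\gamma=0$. But by (5), $F=2+\beta^2+4\beta\gamma+2\gamma^2+\cdots$ has a saddle point there. Both cases are contradictory.

Hence some $S_0$ has two estimates $\Sigma_1\neq\Sigma_2$. For all $t$, the matrix $\Sigma_1$ is a solution for $S_t=S_0+t(S_0-\Sigma_1)$. The affine function $f_{S_t}(\Sigma_1)-f_{S_t}(\Sigma_2)$ is negative at $t=-1$ and zero at $t=0$, so it is positive for $t>0$. The Hessian determinant at $\Sigma_1$ is a polynomial in $t$ that is non-zero at $t=-1$. For small $t>0$, therefore, $\Sigma_1$ is a non-degenerate solution that is not an estimate. By the implicit function theorem this persists near $S_t$. ∎

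### 4.5. Covariance graph models

Let $G$ be bi-directed. An edge is bi-directed in $G^{\min}$ iff the sets $\mathrm{Bd}$ of its endpoints are incomparable, and $x\to u$ in $G^{\min}$ implies $\mathrm{Bd}(x)\subseteq\mathrm{Bd}(u)$ (DR, Lemma 15). So every bi-directed edge of $G^{\min}$ is the middle edge of an induced four-chain or four-cycle of $G$. Let $N$ be the set of endpoints of these edges.

**Theorem 20.** *Let $v\in\mathrm{Bd}(u)$. Suppose some $x\in N\cap\mathrm{Bd}(u)\cap\mathrm{Bd}(v)$ satisfies $\mathrm{Bd}(x)\subseteq\mathrm{Bd}(u)$ or $\mathrm{Bd}(x)\subseteq\mathrm{Bd}(v)$. Then $\sigma_{uv}$ is not solvable. If there is no such $x$, the estimate of $\sigma_{uv}$ is rational in $S$.*

*Proof.* Expand (2) for $G^{\min}$. Each term of $\sigma_{uv}$ comes from directed paths from some $x_0$ to $u$ and from some $y_0$ to $v$, with $\varepsilon_{x_0}$ and $\varepsilon_{y_0}$ correlated. The undirected components are complete, so $y_0\in\mathrm{Bd}(x_0)$. A vertex $x$ on the first path has $\mathrm{Bd}(x_0)\subseteq\mathrm{Bd}(x)\subseteq\mathrm{Bd}(u)$, and hence $x\in\mathrm{Bd}(y_0)\subseteq\mathrm{Bd}(v)$. The second path is symmetric. If no vertex as in the statement exists, these paths avoid $N$. Only parameters of one-vertex districts and of complete undirected components then occur, and their estimates are rational.

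For the converse we use a group action, studied for undirected graphs by Draisma et al. (2013). If $x\ne u$ and $\mathrm{Bd}(x)\subseteq\mathrm{Bd}(u)$, the substitution $X_u\mapsto X_u+\lambda X_x$ preserves the model and maps solutions to solutions. Comparing coefficients of $\lambda$ shows that
$$\sigma_{uv}\text{ solvable}\ \Longrightarrow\ \sigma_{xv}\text{ solvable}. \tag{6}$$
It thus suffices to show that $\sigma_{uv}$ is not solvable when $u\in N$ and $v\in\mathrm{Bd}(u)$.

Let $(a,u,w,b)$ be an induced chain or cycle, with vertex set $A$. If $v\in A$, Lemma 13 and Proposition 15 apply. Otherwise, by Lemma 13, we may assume $V=A\cup\{v\}$. Let $C\ni u$ be the set of neighbors of $v$. In four cases, solvability of $\sigma_{uv}$ contradicts the same two results:

- If $C=A$, then (6) makes $\sigma_{uu}$ solvable.
- If $b\in C\ne A$, then $u\leftrightarrow v$ is the middle edge of an induced chain or cycle.
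- If $b,w\notin C$, then $(v,u,w,b)$ is an induced chain.
- If $C=\{a,u,w\}$, then (6) makes $\sigma_{vv}$ solvable, and $(a,v,w,b)$ is an induced chain or cycle.

There remains $C=\{u,w\}$. Perturb the data of Lemma 13 by setting $s_{av}=t$, and extend the solution $\Sigma_A\oplus1$. Let $K=\Sigma_A^{-1}$, and let $\sigma=(\sigma_{yv})_{y\in A}$, a vector supported on $C$. The likelihood equations $[\Sigma^{-1}(S-\Sigma)\Sigma^{-1}]_{C,v}=0$ give
$$(KS_AK)_{C,C}\,\sigma_C=tK_{C,a}+O(t^2).$$
Since $C$ is complete, the likelihood equations of $G_A$ give $(KS_AK)_{C,C}=K_{C,C}$. Hence $\sigma_{uv}=-t\tau+O(t^2)$, where $\tau$ is the coefficient of $X_a$ in the regression of $X_u$ on $(X_a,X_b)$ under $\Sigma_A$. By Proposition 15 and Lemma 12, $\sigma_{uv}$ is not solvable. ∎

### 4.6. Example: Gene expression measurements

DR (§5.3) fit a covariance graph model with 28 free covariances to eight yeast genes. The bi-directed edges of their minimally oriented graph form a four-cycle on
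$$N=\{\text{GAL3},\text{GAL4},\text{GAL11},\text{GAL80}\},$$
and GAL2 is adjacent to all other genes. They find that the six entries indexed by GAL1, GAL7 and GAL10 are estimated by their empirical values. Theorem 20 shows that none of the other 22 entries has an estimator expressible by radicals. For an entry with an index in $N$, take $x$ to be that index. The other four entries involve GAL2, and for these take $x=\text{GAL3}$.

## 5. Conclusion

A minimally oriented graph has the fewest arrowheads among all acyclic path diagrams for its Gaussian model. It also separates the districts that are fitted by one regression from those that admit no solution by radicals under any rational reparametrization. No Gaussian ancestral graph model lies between the two extremes: its estimator is either rational or not expressible by radicals.

For covariance graph models we decided solvability entry by entry. For general MAGs our result concerns a district as a whole, and we have not shown that every single parameter of a district with a bi-directed edge fails to be solvable. We have also not determined the Galois groups themselves.

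## Appendix A. Collider paths and districts

Here we prove the lemma used for Theorem 9. Throughout, $G$ is a MAG. Ancestrality gives two rules:

(R1) If $x*\!\!\to y\to z$ and $x\sim z$, then $x*\!\!\to z$.

(R2) If $y\to z$, $y\leftrightarrow u$ and $z*\!\!\to u$, then $z\leftrightarrow u$.

Following Zhao et al. (2005), call a collider path *minimal* if no proper subsequence with the same endpoints is a collider path.

**Lemma 21.** *If $\pi=(x_0,\dots,x_m)$ is a minimal collider path with $m\ge3$, then four consecutive vertices of $\pi$ form an obstruction.*

*Proof.* We use induction on $m$. Since $x_0\not\sim x_m$, the path is not inducing. So some interior vertex is an ancestor of neither endpoint. Among its descendants on $\pi$ is an interior vertex $x_s$ with no child on $\pi$. Every edge between $x_s$ and another vertex of $\pi$ has an arrowhead at $x_s$. A shortening of $(x_0,\dots,x_s)$ or of $(x_s,\dots,x_m)$ would thus shorten $\pi$, so both are minimal. If either has three or more edges, the induction hypothesis applies.

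Otherwise, by symmetry, $s=2$ and $m\in\{3,4\}$. Then $x_0\not\sim x_2$. If $x_1\not\sim x_3$, then $(x_0,x_1,x_2,x_3)$ is of type (I). If $x_1\to x_3$, then $x_0\not\sim x_3$, since otherwise (R1) would shorten $\pi$. This gives type (II). Finally, $x_3*\!\!\to x_1$ shortens $\pi$ unless $m=4$ and $x_3\to x_1$. That is the previous case for the reversed path. ∎

Let $\mathrm{In}(v)=\{v\}\cup\{x:x*\!\!\to v\}$.

**Lemma 22.** *Let $D$ be a district to which no obstruction belongs, and let $W=\bigcup_{v\in D}\mathrm{In}(v)$. Then $\mathrm{In}(z)=W$ for some $z\in D$.*

*Proof.* Choose $w\in W$ with no child in $W$. Then $w\in D$, and no vertex of $W\setminus\mathrm{In}(w)$ is adjacent to $w$.

*Claim.* For each $c\in W\setminus\mathrm{In}(w)$ there is a vertex $u\leftrightarrow w$ with $\mathrm{In}(w)\cup\{c\}\subseteq\mathrm{In}(u)$.

There is a collider path from $c$ to $w$ with interior in $D$. By Lemma 21, a minimal such path has the form $c*\!\!\to u\leftrightarrow w$. Choose $u$ so that no child of $u$ can take its place. Let $b\in\mathrm{In}(w)\setminus\{u,w\}$. Since $(c,u,w,b)$ is not of type (I), $b\sim u$. Suppose $u\to b$. Since the path is not of type (II), $c\sim b$. Then $c*\!\!\to b\leftrightarrow w$ by (R1) and (R2), contrary to the choice of $u$. So $b\in\mathrm{In}(u)$, which proves the claim.

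Now choose $v\in D$ with $\mathrm{In}(v)$ inclusion-maximal subject to containing $\mathrm{In}(w)$. Suppose there is $c\in W\setminus\mathrm{In}(v)$, and take $u$ from the claim. By the choice of $v$, there is $a\in\mathrm{In}(v)\setminus\mathrm{In}(u)$. Neither $a$ nor $c$ is in $\mathrm{In}(w)$, so neither is adjacent to $w$, and $v\ne w$. As $w\in\mathrm{In}(v)$ has no child in $W$, we get $v\leftrightarrow w$. Thus $u,v\in\mathrm{In}(w)\subseteq\mathrm{In}(u)\cap\mathrm{In}(v)$, and we have a path
$$a*\!\!\to v\leftrightarrow u\leftarrow\!\!*\,c .$$
Here $a\not\sim u$ or $u\to a$, and likewise $c\not\sim v$ or $v\to c$. The path is not of type (I). The rest of the argument is symmetric in the pairs $(a,v)$ and $(c,u)$, so assume $v\to c$. Then $c\leftrightarrow u$ by (R2).

If $a\not\sim c$, the path is of type (II) when $a\not\sim u$, and it is inducing when $u\to a$. Both are excluded. So $a\sim c$, and $a*\!\!\to c$ by (R1). But then $w\leftrightarrow u\leftrightarrow c\leftarrow\!\!*\,a$ is an obstruction belonging to $D$, of type (I) if $a\not\sim u$ and of type (II) if $u\to a$. This contradiction shows that $\mathrm{In}(v)=W$. ∎
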